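\documentclass{amsart}
\usepackage{amssymb,fullpage,enumerate}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qpb}{\overline{\QQ}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Dpst}{\mathbf{D}_{\mathrm{pst}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\AF}{AF}
\DeclareMathOperator{\CG}{CG}
\DeclareMathOperator{\pr}{pr}
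\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Regulators of Asai--Flach classes at arbitrary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loeffler, Skinner and Zerbes computed the $p$-adic regulator of an Asai--Flach class in terms of overconvergent modular forms, assuming that $p$ splits in the real quadratic field and does not divide the level. We remove both assumptions, excluding only certain Eisenstein classes of weight two. The prime may be inert or ramified, and the Hilbert modular form may have any local component at $p$, for instance a supercuspidal one. We also prove the two conjectures stated in their paper. One of these was the missing step in their numerical proof that a particular $3$-adic class is non-zero.
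\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aims of the paper}

Let $F$ be a real quadratic field and $\cF$ a cuspidal Hilbert eigenform over $F$. The Asai--Flach classes of \cite{LLZ} lie in the Galois cohomology of the dual of the Asai representation of $\cF$. The main theorem of \cite{LSZ} computes the pairing of their Bloch--Kato logarithms with the holomorphic differential of $\cF$, for a prime $p$ which splits in $F$ and does not divide the level.

Both conditions enter the proof there. The two partial Frobenius maps are used to find a primitive of $\cF$, and good reduction is used to apply finite-polynomial cohomology. Our aim is to show that the formula needs neither. We construct the primitive by a direct approximation. We then use representation theory to reduce the formula to one test vector, of deep level at $p$, for which the relevant part of the cohomology of an Igusa surface vanishes.

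\subsection{Statement of results}

Fix a prime $p$ and embeddings of $\overline{\QQ}$ into $\CC$ and $\Qpb$. Let $D$ be the discriminant of $F$, let $\sigma_1,\sigma_2$ be its embeddings, and let $\fp_1$ be the prime above $p$ determined by $\sigma_1$. A form is \emph{$\fp_1$-depleted} if the coefficient of $q^\lambda$ in its $q$-expansions vanishes whenever $\fp_1$ divides $\sqrt D\lambda$. Deleting these terms from $\cF$ gives the form $\cF^{[\fp_1]}$. We put $\theta_iq^\lambda=\sigma_i(\lambda)q^\lambda$.

\begin{theorem}\label{A}
For every prime $p$ and all integers $k_1\ge0$ and $r_2$, the operator $\Theta_1=\theta_1^{k_1+1}$ is a bijection from the $\fp_1$-depleted overconvergent cusp forms of weight $(-k_1,r_2)$ to those of weight $(k_1+2,r_2)$. This holds at every finite level of the Igusa tower. In particular, Conjecture 4.5.2 of \cite{LSZ} is true.
\end{theorem}

Now let $\cF$ have weight $(k_1+2,k_2+2)$, with $k_i\ge0$, and arbitrary level $U_1(\fN)$. Fix $0\le j\le\min(k_1,k_2)$, and set
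\[ m=k_1+k_2-2j,\qquad w=k_1+k_2+2. \]
Let $\Pi=\Pi_p\otimes\Pi^p$ be the finite part of the automorphic representation of $\cF$, and $M$ its Asai Galois representation, of weight $w$. Let $M^\circ\subseteq M$ be the common kernel of the maps $M\to\Qpb(-w/2)$ that are equivariant for an open subgroup of the Galois group. Thus $M^\circ=M$ unless there are Tate classes. The holomorphic class $\omega\in\Fil^w\DdR(M)$ always lies in $\DdR(M^\circ)$, so its pairing with a logarithm only involves the quotient
\[ V=(M^\circ)^*(-j) \]
of $M^*(-j)$. We always project Asai--Flach classes to $V$.

Any $f\in\Pi$ and any Eisenstein class $\epsilon$ of weight $m+2$ give a class $\AF(f,\epsilon)$. The class $\epsilon$ is determined by its residues, which form a function $\rho$ on $\GL_2(\Af)$. By linearity we may take $f=W\otimes f^p$, and $\rho=\rho_p\otimes\rho^p$ in a principal series. We assume that $f$ and $\rho$ have inverse central characters on $\Af^\times$, since otherwise the class is zero. Let $f^\flat$ be the normalised depletion of $f$ defined in \S\ref{s:zeta}.

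\begin{theorem}\label{B}
Let $p$ and $\Pi_p$ be arbitrary. If $m=0$, assume that $\rho^p$ is balanced (Definition \ref{d:bal}). Then $\AF(f,\epsilon)$ lies in the Bloch--Kato subspace $H^1_{\mathrm f}$ at $p$, and
\[
\big\langle\log\AF(f,\epsilon),\omega\big\rangle=\pm\frac{k_1!\,k_2!}{m!}\cdot Z(W,\rho_p)\cdot\lambda_{\rho^p}\Big(\big[\Theta_1^{-1}f^\flat\big]_{k_1-j}\Big).
\]
Here $Z$ is the local Asai zeta integral \eqref{e:zeta}, $[\ ]_{k_1-j}$ is the Rankin--Cohen bracket, and $\lambda_{\rho^p}$ is the critical-slope Eisenstein functional \eqref{e:lambda}. The sign depends only on $(k_1,k_2,j)$ and on sign conventions.
\end{theorem}

The proof also determines the rest of the logarithm (Remark \ref{r:full}). The condition for $m=0$ always holds if $\epsilon$ has level prime to $p$; the remaining cases are discussed in Remark \ref{r:unbal}.

For $p\nmid\fN$ the formula becomes quite explicit. Let $N\ZZ=\fN\cap\ZZ$, and let $\chi$ be the restriction to $(\ZZ/N\ZZ)^\times$ of the character of $\cF$. Scale the Satake parameters $\alpha_\fp,\beta_\fp$ at $\fp\mid p$ to have absolute value $\operatorname{Nm}(\fp)^{w/4}$, and define a multiset
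\[
\mathcal R=\begin{cases}
\{\alpha_{\fp_1}\alpha_{\fp_2},\ \alpha_{\fp_1}\beta_{\fp_2},\ \beta_{\fp_1}\alpha_{\fp_2},\ \beta_{\fp_1}\beta_{\fp_2}\}&\text{if $p$ splits,}\\
\{\alpha_\fp,\ \beta_\fp,\ \pm\sqrt{\alpha_\fp\beta_\fp}\}&\text{if $p$ is inert,}\\
\{\alpha_\fp^2,\ \alpha_\fp\beta_\fp,\ \beta_\fp^2\}&\text{if $p$ ramifies.}
\end{cases}
\]

\begin{theorem}\label{C}
Let $p$ be any prime not dividing $\fN$. With $\AF^{[\cF,j]}$, $\omega_\cF$ and $\lambda_{\Eis}$ as in \cite{LSZ}, we have
\[
\big\langle\log\AF^{[\cF,j]},\omega_\cF\big\rangle=\pm\frac{k_1!\,k_2!}{m!}\cdot\frac{1-\chi(p)^{-1}p^{-m-2}}{\prod_{x\in\mathcal R}(1-p^j/x)}\cdot\lambda_{\Eis}\Big(\big[\Theta_1^{-1}\cF^{[\fp_1]}\big]_{k_1-j}\Big).
\]
If $p$ splits, one may also deplete at $\fp_2$, which recovers Theorem B of \cite{LSZ}.
\end{theorem}

Our last result concerns the form of weight $(2,8)$ over $\QQ(\sqrt{13})$ studied in \cite[\S6]{LSZ}, with $p=3$. Let $b_n$ be the coefficients of $[\Theta_1^{-1}\cF^{[\fp_1]}]_0$ in the Banach basis used there. Conjecture 6.4.1 of that paper asserts that $v_3(b_n)\ge10$ for $n>55$.

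\begin{theorem}\label{D}
We have $v_3(b_n)\ge\frac n2-\frac94$ for all $n\ge1$, so this conjecture is true.
\end{theorem}

The finite computation reported in \cite[\S6.4]{LSZ}, which we have not repeated, therefore proves that this $3$-adic Asai--Flach class is non-zero. We make no claim about non-vanishing in general.

\subsection{Relations to other work}

For split $p$, the overconvergence of $\Theta_1^{-1}\cF^{[\fp_1]}$ was proved in \cite{LSZ} when $\cF$ is non-ordinary at $\fp_2$, and Fornea treated the depletion at both primes \cite{BF}. Theorem \ref{A} is also close in spirit to the $p$-adic iteration of the Gauss--Manin connection \cite{AI,GPR}, which produces nearly overconvergent forms of possibly infinite order. The idea of spreading an operator estimate from the ordinary locus to a neighbourhood goes back to Dwork and is central to \cite{GPR}.

Grossi, Loeffler and Zerbes \cite{GLZ} relate another coordinate of the logarithm to a $p$-adic $L$-function, again for $p$ split and prime to the level. For Hirzebruch--Zagier cycles, Huang and Kazi \cite{HK} allow inert primes not dividing the level, and Fornea and Jin \cite{FJ} treat ordinary forms with level at $p$.

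We borrow two methods. The computation of regulators from the relative cohomology of a pullback follows Sangiovanni Vincentelli--Skinner and Huang--Kazi--Marannino; see \cite{HKM}. The use of local multiplicity one to change test vectors comes from \cite{LSZ2}, and was applied to Asai--Flach classes in \cite{Gro,Loe21}.

\section{Preliminaries on modular forms}

\subsection{Shimura varieties}\label{s:shim}

Let $H=\GL_2$, with upper-triangular Borel $B$. Let $\tilde G=\operatorname{Res}_{F/\QQ}\GL_2$, and let $G\subset\tilde G$ be the subgroup with determinant in $\mathbf G_m$. We write $\cO_p=\cO_F\otimes\Zp$, $F_p=F\otimes\Qp$, $u(x)=\mat1x01$, and $t=\diag(p,1)\in H(\Qp)$. Compact groups carry Haar measures of mass $1$, and $\vol$ refers to the measure on $H(\hat\ZZ)$ or $H(\Zp)$.

For a neat level $U\subset G(\hat\ZZ)$, put $U_H=U\cap H(\Af)$. We have a finite map $\iota:Y_H\to Y_G$ of Shimura varieties over $\Qp$. It extends to smooth projective toroidal compactifications $X_H\to X_G$, whose boundaries we denote by $C$. Small levels are handled by an auxiliary level structure, as in \cite{LSZ}. Sheaves have coefficients in $\Qpb$. Each construction takes place over a finite extension $L/\Qp$, with uniformiser $\varpi$, which we enlarge when necessary.

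The sheaves $\cH^{(k_1,k_2)}$ and $\cH^{(m)}$ are the symmetric powers of the relative $H^1$ of the universal abelian scheme, as in \cite{LSZ}, and square brackets denote their duals. Let $\DR_c$ be the logarithmic de Rham complex twisted by $-C$. It is the direct sum of a contractible complex and the BGG complex \cite[\S2.15]{TX}. For $H$, the latter is $\theta^{m+1}:\omega^{-m}(-C)\to\omega^{m+2}(-C)$. For $G$, it is the total complex of a square with rows
\begin{equation}\label{e:rows}
\Theta_1:\omega^{(-k_1,r_2)}(-C)\longrightarrow\omega^{(k_1+2,r_2)}(-C),\qquad r_2\in\{-k_2,\,k_2+2\}.
\end{equation}
We write $\omega_f$ for the $2$-form given by a cusp form $f$ of weight $(k_1+2,k_2+2)$.

We normalise the adelic actions so that a scalar $z\in\QQ_{>0}$ acts as $z^{-m}$ on these complexes and their \'etale counterparts, and as $z^m$ on the duals. Thus a form of weight $(r_i)$ satisfies
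\[ f(\gamma\tau,\gamma g)=(\det\gamma)^{-(m+\sum r_i)/2}\prod\nolimits_i(c_i\tau_i+d_i)^{r_i}f(\tau,g) \]
for rational $\gamma$ of positive determinant. The maps and pairings below are then equivariant without any twist, and $\Pi$ is a unitary representation twisted by $\|\det\|_F^{m/4}$.

\subsection{Igusa varieties}

For $n\ge1$, take $U=U_p(n)U^p$, where
\[ U_p(n)=\left\{\mat abcd\in G(\Zp):a\equiv d\equiv1\bmod p^n,\ c\equiv0\bmod p^{n+1}\right\}. \]
These groups shrink to $u(\cO_p)$, and are normalised by $u(p^{-1}\cO_p)$. Hence $\Gamma=p^{-1}\cO_p/\cO_p$ acts on $Y_G$. We put
\[ \Delta=\fp_1^{-1}\cO_p/\cO_p\subseteq\Gamma,\qquad e=1-\frac1{|\Delta|}\sum_{\delta\in\Delta}\delta. \]

Let $\cI_G\subset X_G$ be the locus of ordinary or toric reduction on which the first basis vector generates the multiplicative part of the $p^{n+1}$-torsion. It is a $\Gamma$-stable quasi-compact dagger space over $\Qp$. Its cusps are those of the form $(\infty,g)$ with $g_p$ upper-triangular. We choose the cone decomposition to be $\Gamma$-invariant, and at these cusps to be induced from level prime to $p$. The same definition gives a dagger affinoid $\cI_H$, with $\iota(\cI_H)\subseteq\cI_G$. We write $M^\dagger$ and $S^\dagger$ for the overconvergent modular and cusp forms on these spaces.

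The following facts hold for every $p$; see \cite[Ch.~I]{Kat78} and \cite[\S1]{KL}.
\begin{enumerate}[({I}1)]
\item Over $L$, the space $\cI_G$ is the tube of the special fibre of a smooth quasi-projective $\cO_L$-scheme $\mathfrak I$, a partial compactification of a moduli space of multiplicative level structures. The line bundles $\omega_i$ extend to $\mathfrak I$. On the special fibre they are trivialised by sections with constant $q$-expansions.
\item Each component of the special fibre contains a boundary point $x_0$ with completed local ring $\cO_L[[q^{\lambda_1},q^{\lambda_2}]]$, where $\lambda_1,\lambda_2$ form a $\Zp$-basis of $\cO_p/\sqrt D$. The group $\Gamma$ acts on $q^\lambda$ by a character, and these characters correspond bijectively to the classes of $\sqrt D\lambda$ in $\cO_p/p$. The idempotent $e$ is $\fp_1$-depletion.
\item Division by the canonical subgroup lifts Frobenius. Up to a change of level structure, it is translation by $t^{-1}$.
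\end{enumerate}
Since $t\,u(p^{-1}\cO_p)\,t^{-1}=u(\cO_p)$, the map in (I3) is $\Gamma$-invariant. Frobenius is injective on points, so $\Gamma$ preserves every residue class of $\cI_G$.

\subsection{Rankin--Cohen brackets}

For $g$ of weight $(r_1,r_2)$, the bracket is the elliptic form
\[ [g]_\nu=\sum_{a_1+a_2=\nu}(-1)^{a_1}\binom{r_1+\nu-1}{a_2}\binom{r_2+\nu-1}{a_1}\iota^*(\theta_1^{a_1}\theta_2^{a_2}g). \]
Near a cusp, use the standard de Rham bases $\mathsf x_i,\mathsf y_i$, with $\nabla\mathsf x_i=\mathsf y_i\,dq_i/q_i$ and $\nabla\mathsf y_i=0$. The Clebsch--Gordan map $\CG:\iota^*\cH^{(k_1,k_2)}\to\cH^{(m)}(-j)$ of \cite{LSZ} applies $\frac1{j!}(\partial_{\mathsf y_1}\partial_{\mathsf x_2}-\partial_{\mathsf x_1}\partial_{\mathsf y_2})^j$ and then drops the subscripts. The inclusion of the BGG complex sends $g\in S^\dagger_{(-k_1,k_2+2)}$ to
\[ \xi(g)=\sum_{a=0}^{k_1}\frac{(-1)^ak_1!}{(k_1-a)!}\,\theta_1^{k_1-a}(g)\,\mathsf x_1^{k_1-a}\mathsf y_1^a\mathsf x_2^{k_2}\,\frac{dq_2}{q_2},\qquad\nabla\xi(g)=\omega_{\Theta_1g}. \]
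The next lemma combines \cite[Propositions 4.4.5 and 5.2.4]{LSZ}. We check that it does not depend on $p$ or the level.

\begin{lemma}\label{l:RC}
The class of $\CG\iota^*\xi(g)$ in $\mathbb H^1(\cI_H,\DR_c)=S^\dagger_{m+2}/\theta^{m+1}S^\dagger_{-m}$ is $(-1)^{k_1}\frac{k_1!k_2!}{m!}[g]_{k_1-j}$.
\end{lemma}

\begin{proof}
The projection to the BGG complex sends $s\,\mathsf x^{m-b}\mathsf y^b\,dq/q$ to $(-1)^b\frac{(m-b)!}{m!}\theta^bs$. With $\nu=k_1-j$, our class is therefore
\[ (-1)^j\frac{k_1!k_2!}{m!}\,\iota^*\sum_{b=0}^\nu\binom{m-b}{\nu-b}\binom{b+j}j\theta_1^{\nu-b}(\theta_1+\theta_2)^bg. \]
By Vandermonde's identity, the coefficient of $\theta_1^{a_1}\theta_2^{a_2}$ in the sum is $\binom{j+a_2}{a_2}\binom{m+j+1}{a_1}$. This is $(-1)^\nu$ times the corresponding coefficient of the bracket.
\end{proof}

\subsection{Hyodo--Kato structures}\label{s:HK}

In place of good reduction we use the following result of Colmez--Nizio\l{} \cite[\S4]{CN} and Bosco \cite[\S\S3, 7]{Bos}. See also \cite{Bei,Sha} for algebraic varieties and their analytifications.

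\begin{proposition}\label{p:HK}
To a quasi-compact separated dagger variety $\mathcal X/\Qp$ one can attach a complex $R\Gamma_{\mathrm{HK}}(\mathcal X_{\CC_p})$ over $\breve\QQ_p$, with finite-dimensional cohomology and with actions of Frobenius, monodromy and Galois. It is functorial in the derived $\infty$-category, and there is a natural quasi-isomorphism
\[ R\Gamma_{\mathrm{HK}}(\mathcal X_{\CC_p})\otimes\CC_p\simeq R\Gamma_\dR(\mathcal X)\otimes\CC_p. \]
For proper $\mathcal X$, the semistable comparison with \'etale cohomology holds, and is induced by natural morphisms of complexes.\qed
\end{proposition}

Taking mapping fibres gives the same statements for relative cohomology. In the proper case, the Hyodo--Kato group corresponding to an \'etale group $A$ is $\breve\QQ_p\otimes\Dpst(A)$.

To include coefficients, let $\mathcal A\to Y_G$ be the $(k_1+k_2)$-fold power of the universal abelian surface. Choose a smooth compactification $\bar{\mathcal A}\to X_G$ with normal crossing boundary. Linear combinations of fibrewise isogenies cut out $\cH^{(k_1,k_2)}$ from its relative cohomology, and over $Y_H$ they also cut out $\cH^{(m)}(-j)$. For $\mathcal V=X_G$ or $\cI_G$, the group $\mathbb H^*(\mathcal V,\DR_c)$ is, up to a shift, the corresponding summand of the de Rham cohomology of $\bar{\mathcal A}|_{\mathcal V}$ relative to its boundary; see \cite{Lan} and \cite[\S6.5]{HLTT}. This identification comes from the Leray filtration, so it applies equally to $H$ and to the mapping fibre of $\iota^*$.

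Call a map between these de Rham groups \emph{geometric} if it comes from a map of Hyodo--Kato groups commuting with Frobenius, monodromy and Galois. Proper morphisms of the varieties $\mathcal A$ extend after a modification along the boundary, and such modifications do not change the groups. So pullbacks by these morphisms are geometric. The same is true of $\CG$, of restriction to $\cI_G$ or $\cI_H$, and of the maps in long exact sequences. Linear combinations, composites and inverses of geometric maps are geometric.

\begin{lemma}\label{l:BK}
Let $0\to A\to E\to A'\to0$ be an exact sequence of de Rham representations of $\Gal(\Qpb/\Qp)$. Suppose that $r:\DdR(E)\to\DdR(A)$ is a retraction induced by a morphism $\Dpst(E)\to\Dpst(A)$. If $s:\DdR(A')\to\DdR(E)$ is a filtered section, then the class of $E$ in $H^1(\Qp,\operatorname{Hom}(A',A))$ is $\pm\exp(r\circ s)$.
\end{lemma}

\begin{proof}
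The map $r$ splits the sequence equivariantly over $\mathbf B_{\mathrm{cris}}^{\varphi=1}$, and $s$ splits it over $\mathbf B_\dR^+$. Over $\mathbf B_\dR$ the two sections differ by $r\circ s$. The assertion is now the definition of $\exp$ as the connecting map of the fundamental exact sequence \cite[\S3]{BK}.
\end{proof}

A geometric retraction satisfies this hypothesis, because $\Dpst$ consists of the Galois-smooth vectors in $\breve\QQ_p\otimes\Dpst$.

\section{Overconvergent primitives}

\subsection{A convergence criterion}

\begin{lemma}\label{l:circles}
Let $\cU$ be a smooth connected dagger affinoid, and $\mathcal L$ a line bundle on an affinoid strict neighbourhood $\cU'$. Suppose that $x_i\in H^0(\cU',\mathcal L)$ satisfy $\|x_i\|_{\cU'}=O(c_1^i)$ and $\|x_i\|_\cU=O(c_0^i)$, with $c_0<1$. Then $\sum x_i$ converges on a strict neighbourhood of $\cU$.
\end{lemma}

\begin{proof}
By Noether normalisation \cite[\S1.4]{GrK}, $\cU$ is finite and surjective over a dagger polydisc. The sections of $\mathcal L$ form a finite torsion-free module over the algebra of this polydisc, so they embed in a free module. Let $T_s$ be the Tate algebra of radius $s$. All these data are defined over $T_R$ for some $R>1$. The preimages $\cU_s$ of the polydiscs of radius $s\in(1,R]$ are cofinal among strict neighbourhoods, and we may assume $\cU_R\subseteq\cU'$.

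By flatness, $H^0(\cU_s,\mathcal L)$ is a submodule of a finite free $T_s$-module for $1\le s\le R$. It is therefore closed, and the Gauss norm $|\cdot|_s$ defines its topology. Gauss norms satisfy $|x|_{R^\vartheta}\le|x|_1^{1-\vartheta}|x|_R^\vartheta$. Now take a rational $\vartheta>0$ with $c_0^{1-\vartheta}c_1^\vartheta<1$.
\end{proof}

\subsection{Inverting the theta operator}

Fix a component of the special fibre of $\mathfrak I$, and a point $x_0$ on it as in (I2). A \emph{chart} is the tube of the special fibre of an affine open of $\mathfrak I$ which contains $x_0$ and meets no other component. Charts are $\Gamma$-stable dagger affinoids, and are closed under intersection. Since $\mathfrak I$ is quasi-projective, finitely many of them cover the tube of the component. The reduction of a chart is irreducible, so the supremum norm of a section equals the supremum of its $q$-expansion coefficients at $x_0$.

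\begin{proposition}\label{p:local}
On a chart $\cU$, the map $\Theta_1:eS^\dagger_{(-k_1,r_2)}(\cU)\to eS^\dagger_{(k_1+2,r_2)}(\cU)$ is bijective.
\end{proposition}

\begin{proof}
Injectivity is clear from $q$-expansions. For $c\in\cO_p/p$, let $e_c\in L[\Gamma]$ be the idempotent that keeps the terms with $\sqrt D\lambda\equiv c$, and choose a lift $\tilde c\in\cO_F$. If $c\notin\fp_1$, then $\sigma_1(\tilde c)$ is a $p$-adic unit. By (I1), there is an overconvergent section $s$ of $\omega_1$ on $\cU$ with $q$-expansion congruent to $1$ modulo $\varpi$. It is invertible on a $\Gamma$-stable affinoid strict neighbourhood $\cU'$, which we may take as small as we like. Set
\[ P=e\circ s^{-2k_1-2}\circ\sum_{c\notin\fp_1}\sigma_1(\tilde c/\sqrt D)^{-k_1-1}e_c. \]
This maps depleted forms of weight $(k_1+2,r_2)$ to depleted forms of weight $(-k_1,r_2)$.

Let $f=\sum a_\lambda q^\lambda$ be depleted and integral on $\cU$. Then
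\[ \sigma_1(\sqrt D)^{-k_1-1}Pf\equiv\sum\sigma_1(\sqrt D\lambda)^{-k_1-1}a_\lambda q^\lambda\pmod\varpi. \]
The operator $\sigma_1(\sqrt D)^{k_1+1}\Theta_1$ preserves integrality, so $\Theta_1Pf\equiv f$. Hence $T=1-\Theta_1P$ has norm at most $|\varpi|$ on depleted forms over $\cU$. It is also bounded over $\cU'$. By Lemma \ref{l:circles}, the series $\sum_{i\ge0}T^if$ is overconvergent for every overconvergent depleted $f$. Applying $P$ to it gives a preimage of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The primitives on the charts agree on intersections by uniqueness, so they glue over $\cI_G$. Uniqueness also shows that they descend along finite Galois coverings. This gives the theorem at lower levels. It gives it for $\tilde G$ as well, since each component of a Shimura variety for $\tilde G$ is, after a translation away from $p$, a finite quotient of a component of some $Y_G$.
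\end{proof}

\begin{corollary}\label{c:acyclic}
We have $e\,\mathbb H^i(\cI_G,\DR_c)=0$ for all $i$.
\end{corollary}

\begin{proof}
Compute with the \v Cech complex of a covering by charts. On every intersection, both rows \eqref{e:rows} become isomorphisms after applying $e$.
\end{proof}

\section{The Eisenstein functional}

\subsection{Residues}

The constant terms of a form of weight $-m$ define a smooth function $\gamma$ on $H(\Af)$. It is left-invariant under $u(\Af)$, and satisfies $\gamma(\diag(a,d)h)=d^{-m}\gamma(h)$ for $a,d\in\QQ^\times$ with $ad>0$. The connecting map sends any $U_H$-invariant function of this kind to a class $\partial\gamma\in H^1_{\dR,c}(Y_H,\cH^{(m)})$.

By the Manin--Drinfeld principle, the image of $\partial$ has a unique Hecke-stable complement, the \emph{cuspidal part}. The two summands have disjoint Hecke eigensystems. The same decomposition holds in \'etale cohomology, where Galois acts on the boundary part through a finite quotient. We identify any representation $A$ with finite image with $\DdR(A)$, by the isomorphism
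\[ A\longrightarrow A\otimes_{\Qp}\Qpb=\DdR(A)\otimes_{\Qp}\Qpb\xrightarrow{\text{multiply}}\DdR(A). \]

An \emph{Eisenstein class} is an element $\epsilon\in H^1(Y_{H,\Qpb},\cH^{[m]}(1))$ which annihilates the cuspidal part. Its \emph{residue} $\rho$ is defined by
\[ \vol(U_H)\,\langle\partial\gamma,\epsilon\rangle=\int_{H(\hat\ZZ)}\gamma(k)\rho(k)\,dk. \]
Here $\rho$ lies in the direct sum of the spaces $I(\eta)=I_p(\eta)\otimes I^p(\eta)$ of smooth functions with
\[ \rho\left(\mat a*0dh\right)=\eta_1(a)\eta_2(d)\,\|a\|\,\|d\|^{-m-1}\rho(h), \]
where $\eta_1,\eta_2$ are finite-order characters of $\Af^\times/\QQ_{>0}$ with $\eta_1\eta_2(-1)=(-1)^m$. If $m>0$, every such function is a residue. If $m=0$, the residues are the functions orthogonal to all functions of the determinant.

\begin{definition}\label{d:bal}
A vector $\rho^p\in I^p(\eta)$ is \emph{balanced} if $\rho_p\otimes\rho^p$ is a residue for every $\rho_p\in I_p(\eta)$.
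\end{definition}

This fails exactly when $m=0$, $\eta_1=\eta_2$ and $\int_{H(\hat\ZZ^p)}\rho^p(k)\,\eta_1(\det k)^{-1}dk\ne0$. In particular, it holds whenever $\rho_p\otimes\rho^p$ is a residue for a non-zero spherical $\rho_p$.

\subsection{Extension to the Igusa curve}

Take $U=U_p(n)U^p$. Let
\[ \mathsf H=S^\dagger_{m+2}/\theta^{m+1}S^\dagger_{-m},\qquad\mathsf B=\theta^{m+1}M^\dagger_{-m}/\theta^{m+1}S^\dagger_{-m}\subseteq\mathsf H. \]
Since $\cI_H$ is affinoid, a form $g\in M^\dagger_{-m}$ can have arbitrary constant terms at its cusps. If these agree with $\gamma$, then $\partial\gamma$ restricts to $\theta^{m+1}g$. So the boundary part of $H^1_{\dR,c}$ surjects onto $\mathsf B$.

Choose $a\ge1$ such that $U^p$ contains the prime-to-$p$ principal congruence subgroup of level $p^a-1$. Let $\Phi$ be translation by $t^{-a}$. Up to a scalar, $\Phi$ is the pullback by one degeneracy map and its universal isogeny, composed with the inverse of the pullback by another, which is an isomorphism over $\cI_H$. Hence $\Phi$ is geometric.

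\begin{lemma}\label{l:pr}
There is a unique $\Phi$-equivariant projection $\pr:\mathsf H\to\mathsf B$. It is a polynomial in $\Phi$, and so is geometric.
\end{lemma}

\begin{proof}
In weight $-m$ we have $\Phi g(q)=g(q^{p^a})$ at each cusp. Thus $\Phi g-g$ is cuspidal, and $\Phi=1$ on $\mathsf B$. In weight $m+2$ we have $\Phi h(q)=p^{a(m+1)}h(q^{p^a})$. The quotient $\mathsf H/\mathsf B$ embeds in $M^\dagger_{m+2}/\theta^{m+1}M^\dagger_{-m}$. This is the rigid $H^1$ of the open Igusa curve with coefficients in $\cH^{(m)}$, and $\Phi$ is its $p^a$-power Frobenius. The curve is smooth and the coefficients are pure of weight $m$, so all eigenvalues have weight at least $m+1$ \cite{Ked}. In particular none equals $1$.
\end{proof}

Let $\rho^p$ be balanced. For $h\in\mathsf H$, write $\pr(h)=\theta^{m+1}g$, and let $\gamma$ be the constant term of $g$. Define
\begin{equation}\label{e:lambda}
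\lambda_{\rho^p}(h)=\int_{B(\Zp)\times H(\hat\ZZ^p)}\gamma(bk)\,\eta(b)\,\rho^p(k)\,db\,dk,\qquad\eta\mat a*0d=\eta_1(a)\eta_2(d).
\end{equation}
If $m>0$, then $\gamma$ is unique. If $m=0$, it is unique up to a locally constant function on $\cI_H$. By Igusa's irreducibility theorem this is a function of the determinant, which contributes nothing because $\rho^p$ is balanced. The definition is compatible with change of level.

For large $n$, let $\rho_{p,n}\in I_p(\eta)$ be the function supported on $B(\Qp)U_{H,p}$, right-invariant under $U_{H,p}$, with $\rho_{p,n}(1)=\vol(B(\Zp)U_{H,p})^{-1}$. Let $\epsilon_n$ be the Eisenstein class with residue $\rho_{p,n}\otimes\rho^p$, and take $U^p$ small enough to fix it.

\begin{proposition}\label{p:Eis}
For all $x\in H^1_{\dR,c}(Y_H,\cH^{(m)})$, we have $\vol(U_H)\langle x,\epsilon_n\rangle=\lambda_{\rho^p}(x|_{\cI_H})$.
\end{proposition}

\begin{proof}
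Restriction and $\pr$ commute with the Hecke operators at good primes, and $\mathsf B$ is a quotient of the boundary part. So both sides vanish on the cuspidal part. For $x=\partial\gamma$, the left side is $\int_{H(\hat\ZZ)}\gamma\cdot(\rho_{p,n}\otimes\rho^p)$. This equals \eqref{e:lambda} by the choice of $\rho_{p,n}$.
\end{proof}

\section{Evaluation of the regulator}

\subsection{The Asai--Flach map}

The $\Pi$-part of the compactly supported $H^2$ of the Shimura tower of $\tilde G$ is $M\otimes\Pi$. We let $\omega\in\DdR(M)$ be the vector with $\omega\otimes f=[\omega_f]$ for all $f\in\Pi$.

The representation $M$ is a semisimple tensor induction \cite{Nek}. Its Weil--Deligne representation at $p$ is pure of weight $w$, by local--global compatibility \cite{Ski} and the Ramanujan bound \cite{Bla}. Hence Frobenius has weights at most $-m-2$ on the kernel of monodromy in $\Dpst(V)$. It follows that, for every finite extension $K/\Qp$, the exponential is an isomorphism
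\[ K\otimes_{\Qp}\DdR(V)/\Fil^0\xrightarrow{\ \sim\ }H^1_{\mathrm f}(K,V) \]
(see \cite[\S3]{BK}). We write $\log$ for its inverse, followed by the multiplication map to $\DdR(V)/\Fil^0$. Restriction to a larger field is injective, detects membership of $H^1_{\mathrm f}$, and does not change $\log$. We may therefore enlarge $K$ freely.

Given $f\in\Pi$ and an Eisenstein class $\epsilon$, choose levels fixing both, and lift $\epsilon$ to the absolute \'etale cohomology of $Y_{H,K}$. Apply the transpose of $\CG$ and push forward to $H^3(Y_{\tilde G,K},\cH^{[k_1,k_2]}(2-j))$. Then apply a Hecke operator away from $p$ which kills the geometric $H^3$ and is $1$ on the dual of $M\otimes\Pi$. Take the Hochschild--Serre image, restrict it to $M^\circ\otimes f$, and multiply by $\vol(U_H)$. This defines
\[ \AF(f,\epsilon)\in H^1(K,V). \]
The lift of $\epsilon$ is unique if $m>0$. If $m=0$, changing it adds cup products with cycle classes, and these annihilate $M^\circ$. By the projection formula the result is independent of the level, and by functoriality $\AF(hf,h\epsilon)=\AF(f,\epsilon)$ for $h\in H(\Af)$; compare \cite{Gro,Loe21}. The class of \cite{LLZ} is
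\begin{equation}\label{e:LLZ}
\AF^{[\cF,j]}=\vol(U_1(N))^{-1}\AF(\cF,\Eis^m_N).
\end{equation}

\subsection{The local zeta integral}\label{s:zeta}

Let $\psi$ be the character $x\mapsto\psi_0(\operatorname{Tr}(x/\sqrt D))$ of $F_p$, where $\psi_0$ has kernel $\Zp$. Under the pairing $\psi(xy)$, each of $\cO_p$ and $\Qp$ is its own annihilator. We realise $\Pi_p$ in its Kirillov model, so its vectors are functions on $F_p^\times$ of bounded support, with $\mat ab01W(y)=\psi(by)W(ay)$. Define
\begin{equation}\label{e:zeta}
\ell(W)=\int_{\Qp^\times}W(y)\eta_{1,p}(y)\,d^\times y,\qquad Z(W,\rho_p)=\int_{H(\Zp)}\ell(kW)\rho_p(k)\,dk,
\end{equation}
where $\Zp^\times$ has measure $1$.

\begin{lemma}\label{l:mult}
For $\overline\QQ$-valued $W$, the integral $\ell(W)$ converges in $\CC$ to an algebraic number, so \eqref{e:zeta} makes sense over $\Qpb$ by linearity. Every $H(\Qp)$-invariant bilinear form on $\Pi_p\times I_p(\eta)$ is a multiple of $Z$.
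\end{lemma}

\begin{proof}
Let $Q$ be the characteristic polynomial of $t$ on the coinvariants of $\Pi_p$ under $u(F_p)$. Since $\Pi_p$ is a unitary generic representation twisted by $|\det|^{m/4}$, the roots of $Q$ have absolute value less than $1$. For every $W$, the function $Q(t)W$ vanishes near $0\in F_p$. So the integrals over $p^i\Zp^\times$ eventually satisfy the recurrence given by $Q$. This proves the first statement.

By Frobenius reciprocity, an invariant form is given by the second integral in \eqref{e:zeta}, with $\ell$ replaced by some $\ell'$ such that
\[ \ell'\left(\mat ab01W\right)=\eta_{1,p}(a)^{-1}\ell'(W)\qquad(a\in\Qp^\times,\ b\in\Qp). \]
Averaging over a large compact subgroup of $u(\Qp)$ multiplies $W$ by the indicator function of a thin neighbourhood of $\Qp\subset F_p$. Hence, if $W$ vanishes near $0$, then $\ell'(W)$ depends only on $W|_{\Qp^\times}$. Every compactly supported smooth function on $\Qp^\times$ arises in this way. By uniqueness of Haar measure, $\ell'=c\,\ell$ on such $W$, for a constant $c$. Applying this to $Q(t)W$, and using $Q(\eta_{1,p}(p)^{-1})\ne0$, gives $\ell'=c\,\ell$ on all of $\Pi_p$.
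\end{proof}

A \emph{normalised depletion} of $W\otimes f^p$ is a vector $f^\flat=W^\flat\otimes f^p$ such that $W^\flat$ is supported in $\cO_p\smallsetminus\fp_1\cO_p$ and $\ell(W^\flat)=1$. For example, $W^\flat$ can be any smooth function on $\cO_p^\times$ extending $\eta_{1,p}^{-1}|_{\Zp^\times}$. Any choice may be used in Theorem \ref{B}. The support condition says that $W^\flat$ is fixed by $u(\cO_p)$ and by $e$.

For large $n$, the vector $W^\flat$ is fixed by $U_p(n)$, and the condition on central characters gives $Z(W^\flat,\rho_{p,n})=\ell(W^\flat)=1$. Apply Lemma \ref{l:mult} to the composite of $\AF$ with an arbitrary linear form on $\varinjlim_KH^1(K,V)$. This yields
\begin{equation}\label{e:reduce}
\AF(f,\epsilon)=Z(W,\rho_p)\cdot\AF(f^\flat,\epsilon_n).
\end{equation}

\subsection{The depleted test vector}

\begin{proposition}\label{p:main}
The class $\AF(f^\flat,\epsilon_n)$ lies in $H^1_{\mathrm f}$, and
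\[ \big\langle\log\AF(f^\flat,\epsilon_n),\omega\big\rangle=\pm\lambda_{\rho^p}\big(\CG\iota^*\xi(\Theta_1^{-1}f^\flat)\big). \]
\end{proposition}

\begin{proof}
Let $Y'=\Delta\times Y_H$, mapping to $Y_G$ by the translates of $\iota$, and let $\cI'=\Delta\times\cI_H$. Then $\Delta$ acts on the mapping fibre of the pullback to $Y'$. In both geometric \'etale and de Rham cohomology, with coefficients in $\cH^{(k_1,k_2)}$, we get an exact sequence
\[ eH^1_c(Y_G)\longrightarrow eH^1_c(Y')\longrightarrow\mathsf R\longrightarrow eH^2_c(Y_G)\longrightarrow eH^2_c(Y'),\qquad\mathsf R=eH^2_c(Y_G,Y'). \]

\emph{Step 1: a retraction.} The surjection from the boundary part of $H^1_c(Y_H,\cH^{(m)})$ to $\mathsf B$ is geometric. For a representation with finite image, every subobject of $\Dpst$ comes from a subrepresentation. So $\mathsf B=\DdR(\mathsf Q)$ for a quotient $\mathsf Q$ of the \'etale boundary part. Let
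\[ \mu:eH^1_c(Y')\longrightarrow\mathsf Q(-j) \]
be restriction to the identity copy of $Y_H$, followed by $\CG$ and the projection to $\mathsf Q$ that kills the cuspidal part. As in Proposition \ref{p:Eis}, the de Rham realisation of this last projection is $x\mapsto\pr(x|_{\cI_H})$. Moreover $\vol(U_H)\langle-,\epsilon_n\rangle$ factors through $\mathsf Q$, where it is $\lambda_{\rho^p}$.

By Corollary \ref{c:acyclic}, the connecting map $e\mathbb H^1(\cI',\DR_c)\to e\mathbb H^2(\cI_G,\cI';\DR_c)$ is an isomorphism. We can therefore form the geometric map
\[ r:\DdR(\mathsf R)\longrightarrow e\mathbb H^2(\cI_G,\cI';\DR_c)\cong e\mathbb H^1(\cI',\DR_c)\xrightarrow{\ \pr\circ\CG\ }\mathsf B(-j), \]
where the last arrow uses the identity copy. By construction $r$ extends $\mu$. In particular, $\mu$ kills the image of $eH^1_c(Y_G)$.

\emph{Step 2: the extension.} For an open subgroup of Galois, $H^2_c(Y')$ is a sum of copies of $\Qpb(-w/2)$. So the map $M^\circ\to eH^2_c(Y_G)$ given by $f^\flat$ lands in the image of $\mathsf R$. Pulling back along this map and pushing out along $\mu$ gives an extension of de Rham representations
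\[ 0\longrightarrow\mathsf Q(-j)\longrightarrow E\longrightarrow M^\circ\longrightarrow0. \]

We claim that its image under $\lambda_{\rho^p}$ is $\pm\AF(f^\flat,\epsilon_n)$. Since $ef^\flat=f^\flat$ and $e$ is self-adjoint, we may apply $e$ to the pushforward of $\epsilon_n$ in the definition of $\AF$. The result is the pushforward of a class on $Y'$, whose geometric part is the functional $\vol(U_H)^{-1}\lambda_{\rho^p}\circ\mu\circ e$. By Step 1 this pushforward is already geometrically trivial, so no Hecke operator is needed. By \cite[Lemma 9.5]{Jan}, the Hochschild--Serre image of a geometrically trivial pushforward is, up to sign, the extension obtained from the cohomology of the mapping cone. The Poincar\'e dual of that extension is the one just constructed, which proves the claim.

\emph{Step 3: the logarithm.} The map $r$ induces a geometric retraction of $\DdR(E)$. By Lemma \ref{l:BK}, the class lies in the image of $\exp$, and
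\[ \big\langle\log\AF(f^\flat,\epsilon_n),\omega\big\rangle=\pm\lambda_{\rho^p}(r(s(\omega))). \]
As $\Fil^{j+1}\mathsf B(-j)=0$, the vector $s(\omega)$ is the unique lift of $\omega$ to $\Fil^{j+1}\DdR(E)$. A $2$-form pulls back to zero on a curve, so $(\omega_{f^\flat},0)$ is a cocycle in the mapping fibre. It lies in $\Fil^w$, and hence represents $s(\omega)$.

Over $\cI_G$ we have $\omega_{f^\flat}=\nabla\xi$, where $\xi=\xi(\Theta_1^{-1}f^\flat)$ is overconvergent by Theorem \ref{A} and is fixed by $e$. Subtracting the coboundary of $(\xi,0)$ turns our cocycle into $(0,\pm\xi|_{\cI'})$. Thus $r(s(\omega))=\pm\pr(\CG\iota^*\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine \eqref{e:reduce}, Proposition \ref{p:main} and Lemma \ref{l:RC}.
\end{proof}

\begin{remark}\label{r:full}
Step 3 applies to every $\nu\in\Fil^{j+1}\DdR(M^\circ)$, and so determines the whole logarithm. Represent a lift of $\nu\otimes f^\flat$ by an $e$-fixed \v Cech cocycle $(c,c')$ in $\Fil^{j+1}$ of the mapping fibre. By Corollary \ref{c:acyclic}, we can write $c=d\xi$ over $\cI_G$ with $e\xi=\xi$. Then
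\[ \langle\log\AF(f,\epsilon),\nu\rangle=\pm Z(W,\rho_p)\,\lambda_{\rho^p}\big(\CG(\iota^*\xi-c'|_{\cI_H})\big). \]
\end{remark}

\begin{remark}\label{r:unbal}
Suppose $m=0$ and $\eta_1=\eta_2$. The balanced vectors form the kernel of a map $I^p(\eta)\to\eta_1\circ\det$. Suppose that $\Pi^p\otimes(\eta_1\circ\det)$ has no non-zero $H(\Af^p)$-invariant linear form. Then any $f^p\otimes\rho^p$ equals, in the coinvariants, a sum of tensors with balanced second factor, and Theorem \ref{B} applies term by term.

So the only case not covered is that of an unbalanced modular unit and a representation that is distinguished away from $p$. We do not expect the class to be crystalline in general there. These units include $\Delta(pz)/\Delta(z)$, for Ramanujan's $\Delta$, which Flach \cite{Fla} uses to construct classes ramified at $p$.
\end{remark}

\subsection{Level prime to $p$}

\begin{proof}[Proof of Theorem \ref{C}]
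Decompose the residue of $\Eis^m_N$ according to $\eta$. Each component is $\rho_p\otimes\rho^p$ with $\rho_p$ spherical and $\rho_p(1)=1$, so $\rho^p$ is balanced. Only components with the required central character contribute to either side.

By \cite[\S3.1]{LSZ}, the functional $\lambda_{\Eis}$ extends the pairing with $\Eis^m_N$ and is Frobenius-invariant. It therefore factors through $\pr$, and $\vol(U_1(N))\lambda_{\Eis}$ is the sum of the $\lambda_{\rho^p}$. For spherical $\gamma$ and $k\in H(\hat\ZZ^p)$, we have $\gamma(t^{-1}k)=\gamma(t'k)$, where $t'=\diag(p,1)\in H(\hat\ZZ^p)$. A change of variable in \eqref{e:lambda} then gives
\[ \lambda_{\rho^p}(t^{-1}h)=\eta_{1,p}(p)\,\lambda_{\rho^p}(h). \]
At level $U_1(N)$, the operator $t^{-1}$ is $h(q)\mapsto p^{m+1}h(q^p)$. On the $\chi$-part, $\lambda_{\Eis}$ kills the image of $U(p)-p^{m+1}\chi(p)$ \cite[Proposition 3.1.4]{LSZ}. Hence $\eta_{1,p}(p)=\chi(p)^{-1}$ for each contributing component.

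Write $\cF=W\otimes f^p$, with $W$ spherical and $W(1)=1$. Depleting at $\fp_1$, or at all primes above $p$, gives a function whose restriction to $\Qp^\times$ is the indicator of $\Zp^\times$. Either is therefore a normalised depletion.

Finally, $W(p^i)=p^{i(j-w)}a(p^i)$, where $a(p^i)$ is the Hecke eigenvalue at $p^i\cO_F$, normalised like the Satake parameters in the introduction. In each of the three cases, the Hecke recurrences give
\[ \sum_{i\ge0}a(p^i)X^i=\frac{1-\chi(p)p^wX^2}{\prod_{x\in\mathcal R}(1-xX)}. \]
The number $Z(W,\rho_p)=\ell(W)$ is the value at $X=\chi(p)^{-1}p^{j-w}$. Since $x\mapsto\chi(p)p^w/x$ permutes $\mathcal R$, this is the stated Euler factor. The result follows from Theorem \ref{B} and \eqref{e:LLZ}.
\end{proof}

\section{The example for $D=13$}

\subsection{An explicit radius}

In this section $p$ splits, the level is prime to $p$, and $k_1=0$. Let $\hgt(x)$ be the truncated valuation of the partial Hasse invariant at $\fp_1$, and fix a rational number $0<r<1/(p+1)$. We use two standard facts.
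\begin{enumerate}[(i)]
\item By Serre--Tate theory, a residue class of good reduction is a product $D_1\times D_2$ of open discs, with coordinates $z_1,z_2$, where $D_i$ is the deformation space of the $\fp_i$-divisible group. Call the slices $D_1\times\{z_2\}$ \emph{leaves}. The bundle $\omega_2$ is pulled back from $D_2$. Kodaira--Spencer identifies $\omega_1^2$ integrally with the differentials along the leaves, and $\Theta_1$ with the derivative $d_1$ along them.
\item Division by the canonical subgroup at $\fp_1$ is a finite flat map $\Phi_1$ of degree $p$ from $\{\hgt\le r\}$ to $\{\hgt\le pr\}$, with the polarisation module changed. It is congruent to the partial Frobenius modulo $p^{1-r}$ \cite[Ch.~3]{Kat73}, \cite{GoK}. In suitable coordinates it is $(z_1,z_2)\mapsto(z_1^p+O(p^{1-r}),z_2)$.
\end{enumerate}

\begin{proposition}\label{p:radius}
Let $\cF$ be a classical cusp form of weight $(2,r_2)$ with $p$-integral $q$-expansions. Then $g=\Theta_1^{-1}\cF^{[\fp_1]}$ extends to $\{\hgt\le r\}$. At the points of good reduction in this region,
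\[ v_p(g)\ge-1+\min_{i\ge1}\Big(\frac{i(1-r)}p-v_p(i)\Big). \]
\end{proposition}

\begin{proof}
By (ii), the $p$ points $x'$ with $\Phi_1(x')=\Phi_1(x)$ lie on the leaf through $x$, and satisfy $v_p(z_1(x')-z_1(x))\ge(1-r)/p$. Integrating along this leaf, put
\[ g'(x)=\frac1p\sum_{x'}\int_{x'}^x\cF. \]
On an ordinary residue class, the $x'$ are the $\Delta$-translates of $x$. So $g'=e\tilde g$ for any primitive $\tilde g$ of $\cF$ along the leaves, and $d_1g'=e\cF=d_1g$. Thus $g-g'$ is constant on leaves, and hence killed by $e$. It is also fixed by $e$, so $g=g'$ there.

Now cover the formal model by affine opens carrying a function $z$ such that $d_1z$ generates $\omega_1^2$. Then $z$ is a coordinate on each leaf. Write $\cF=\phi\,d_1z$ and $\partial_z=d_1/d_1z$. The sections $\phi_i=\partial_z^i\phi/i!$ are integral, as one sees on completed local rings using (i). Taylor's formula gives
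\[ g'(x)=-\frac1p\sum_{i\ge1}\frac{\phi_{i-1}(x)}i\sum_{x'}\big(z(x')-z(x)\big)^i. \]
The inner sum is a trace along a finite flat correspondence, so it is analytic in $x$. Its valuation is at least $i(1-r)/p$. The series therefore converges uniformly to an analytic section satisfying the stated bound. These sections glue with one another, and with $g$ on the ordinary locus.
\end{proof}

\subsection{The result}

\begin{proof}[Proof of Theorem \ref{D}]
Here $p=3$. In the notation of \cite[\S6.1]{LSZ}, the coefficient of $q^\lambda$ in $\cF$ is $\sigma_1(\lambda)^{-3}\mu(\sqrt{13}\,\lambda)$, where the eigenvalues $\mu(\mathfrak m)$ are algebraic integers. We have $v_3(\mu(\fp_1))=3$, and the Hecke polynomial at $\fp_1$ has constant term $3^7$. So $v_3(\mu(\fp_1^i))\ge3i$, and $\cF$ is $3$-integral.

Let $h=\iota^*\Theta_1^{-1}\cF^{[\fp_1]}$ and $0<r<\frac14$. Then $(1-r)/3>\frac14$, and the minimum of $i/4-v_3(i)$ is $-\frac14$. By Proposition \ref{p:radius}, $h$ is $r$-overconvergent, with valuation at least $-\frac54$ at points of height $r$.

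Let $y=q\prod_{i\ge1}\big((1-q^{3i})/(1-q^i)\big)^{12}$. The coefficients $b_n$ are defined by
\[ \frac h{E_8^{\mathrm{ord}}}=\sum_{n\ge1}b_n3^ny^n,\qquad E_8^{\mathrm{ord}}=\frac{E_4(q)^2-3^7E_4(q^3)^2}{1-3^7}. \]
The function $y$ identifies $\{\hgt\le r\}$ with the disc $v_3(y)\ge-6r$, whose boundary circle consists of the points of height $r$ \cite{Loe07}. The classical identity
\[ \frac{E_4(q^3)}{E_4(q)}=\frac{1+3y}{1+243y} \]
shows that $E_8^{\mathrm{ord}}/E_4^2$ has valuation $0$ on this disc. Since $E_4$ lifts the square of the Hasse invariant, $E_8^{\mathrm{ord}}$ has no zeros on the disc, and has valuation $4r<1$ on its boundary. Cauchy's inequality gives
\[ v_3(b_n)+n-6rn\ge-\tfrac94. \]
Letting $r$ tend to $\frac14$ proves the theorem.
\end{proof}

\end{document}
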